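\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{ex}{Examples}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\h}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\jb}[1]{\langle #1\rangle}
\let\Im\undefined
\let\Re\undefined
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\clos}{clos}

\begin{document}

\title[Sharp stability on trees of finite cone type]{Sharp stability of absolutely continuous spectrum on trees of finite cone type}
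\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the adjacency operator of a tree of finite cone type with a radially label symmetric potential. Keller, Lenz and Warzel proved that on non-regular trees compact pieces of the absolutely continuous spectrum survive uniformly small potentials of this kind. We show that the largest admissible size of the potential is comparable to the distance of the energy from the band edges and from zero. We also show that smallness in logarithmic mean suffices, so that the potential may be unbounded, and that the logarithm is optimal. This second result holds for every irreducible substitution matrix, at precisely those energies in the bands at which an explicit finite matrix has spectral radius less than one.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how large a radial perturbation the absolutely continuous spectrum of a tree of finite cone type can bear. Such a tree is generated by a substitution matrix on a finite set of labels. A potential is radially label symmetric if it depends only on the label of a vertex and on its distance from the root.

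Our starting point is the main theorem of Keller, Lenz and Warzel \cite{KLW}. Suppose that the matrix is primitive with positive diagonal and that the tree is not regular. Then for each compact set $I$ inside the bands and away from zero there is $\lambda>0$ such that radially label symmetric potentials bounded by $\lambda$ leave the spectrum in $I$ purely absolutely continuous. No estimate for $\lambda$ is given.

We improve this theorem in three ways. First, $\lambda$ can be taken to be a fixed multiple of the distance from $I$ to the band edges and to zero, and it cannot exceed this distance. Second, the potential only has to be small on average over the spheres, in a logarithmic sense which cannot be weakened. Third, for this averaged statement we drop both primitivity and the positive diagonal and obtain a necessary and sufficient condition for stability at a given energy in the bands.

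Let us relate this to earlier work. Keller \cite{Ke} extended the theorem of \cite{KLW} to label invariant weights and background potentials, again for uniformly small perturbations and with a positive diagonal; see also the survey \cite{KLW3}. We know of no stronger result for radially label symmetric potentials. On regular trees radial problems are one-dimensional, and absolutely continuous spectrum is fragile \cite[Appendix A]{ASW}, \cite{BF}.

More is known about random perturbations. Stability on regular trees is due to Klein \cite{Kl}, with different proofs in \cite{ASW,FHS2}. Trees of finite cone type are treated in \cite{KLW2}, their metric analogues in \cite{AISW}, and Galton--Watson trees in \cite{AB}. These results rely on independence or weak correlation between disjoint forward trees, which radial randomness does not have.

As in \cite{KLW}, we study the Green function recursion by hyperbolic geometry, an approach due to Froese, Hasler and Spitzer \cite{FHS1,FHS2}. Convexity of the hyperbolic cosine of the distance is a known tool there, see \cite{AB}. The Lyapunov function in Section~\ref{s:fast} is modelled on the weighted moments of \cite{KLW2}. The matrix in our criterion and the expansion at the band edges are familiar from the work of Ajanki, Erd\H os and Kr\"uger on quadratic vector equations \cite{AEK}. There are two new ingredients. We dominate the nonlinear recursion by a linear one, which turns the local contraction of \cite{KLW} into a global one. We then show that near a band edge the contraction is much stronger for distant orbits than it is at the fixed point.

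Section~\ref{s:results} contains the results. Section~\ref{s:green} gives criteria for absolute continuity and for spectral gaps. Fixed points of the recursion are studied in Section~\ref{s:fixed} and its contraction properties in Section~\ref{s:maps}. The theorems are proved in Section~\ref{s:proofs}.

\section{Models and Results}\label{s:results}

Let $\A$ be a finite set of labels and $M\in\N_0^{\A\times\A}$. In the tree $\T=\T(M,j)$ the root $o$ has label $j$, and each vertex with label $k$ has $M_{k,l}$ forward neighbors with label $l$. We write $a(x)$ for the label of a vertex $x$, $|x|$ for its distance from $o$, and $S_x$ for the set of its forward neighbors. The adjacency operator is $(L\psi)(x)=\sum_{y\sim x}\psi(y)$.

\emph{Throughout, $M$ is irreducible.} The tree is called regular if all row sums of $M$ agree. The conditions of \cite{KLW}, which we assume only where stated, are
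\begin{itemize}
\item[(M1)] $M_{j,j}\ge1$ for all $j\in\A$,
\item[(M2)] some power $M^{n(M)}$ has positive entries.
\end{itemize}
Vectors in $\C^\A$ are multiplied, inverted and compared componentwise. Next to a matrix they are read as diagonal matrices, so that $h^2M=(h_j^2M_{j,k})$. We write $\|\cdot\|$ for the maximum norm and the corresponding matrix norm, $\spr$ for the spectral radius, $f\cdot g=\sum_jf_jg_j$, and $\h$ for the upper half plane.

The bands are described by the equation
\begin{equation}\label{e:fix}
-1/h=E+Mh .
\end{equation}
Put
\[
\Sigma=\{E\in\R\mid \eqref{e:fix}\text{ has a solution }h\in\h^\A\},\qquad \Sigma^*=\Sigma\setminus\{0\},\qquad \kappa(E)=\dist(E,\R\setminus\Sigma^*).
\]
The set $\Sigma$, called $\Sigma_1$ in \cite{KLW}, is semialgebraic and hence a finite union of intervals. We use the following result from \cite{KLW}: if (M1) and (M2) hold and $\T$ is not regular, then $\sigma(L)=\sigma_{\rm ac}(L)=\clos\Sigma^*$ for every label of the root.

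A \emph{radially label symmetric potential} is a function $v(x)=v_{|x|,a(x)}$ given by a sequence $v_n\in\R^\A$, $n\ge0$. All potentials below are of this type. They need not be bounded, and $L+v$ is self-adjoint on the domain of $v$. We measure their size by
\[
[v]_\infty=\limsup_{n\to\infty}\|v_n\|,\qquad
[v]_{\log}=\limsup_{n\to\infty}\frac1n\sum_{i<n}\log(1+\|v_i\|).
\]
Note that $[v]_{\log}\le[v]_\infty\le\sup|v|$. We call $H$ \emph{purely absolutely continuous on} an open set $U$ if $U\subseteq\sigma_{\rm ac}(H)$ and $U\cap\sigma_{\rm sing}(H)=\emptyset$.

Our main result identifies the admissible size of the potential up to a constant, uniformly over the whole spectrum.

\begin{thm}\label{t1}
Assume {\rm(M1)}, {\rm(M2)} and that $\T$ is not regular. There is $c>0$, depending only on $M$, such that the following holds.
\begin{itemize}
\item[(a)] For every radially label symmetric $v$, the operator $L+v$ is purely absolutely continuous on $\{E\mid c\,\kappa(E)>[v]_\infty\}$.
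\item[(b)] For every $E\in\R$ and $\lambda>\kappa(E)$ there is a radially label symmetric $v$ with $\sup|v|<\lambda$ and $E\notin\sigma(L+v)$.
\end{itemize}
\end{thm}

\textbf{Remarks.} (a) A potential of size $\lambda$ can therefore spoil pure absolute continuity only on a part of $\sigma(L)$ of measure $O(\lambda)$. We do not determine the best value of $c$.

(b) The theorem in \cite{KLW} is stated for the interior of $\sigma(L)\setminus\{0\}$, and its proof treats $\Sigma^*$. These sets differ at most by finitely many points at which two bands touch. By part (b), such points must be excluded if they occur.

The next theorem needs neither (M1) nor (M2), and it allows unbounded potentials.

\begin{thm}\label{t2}
Let $E\in\R$ and let $h\in\h^\A$ solve \eqref{e:fix}. Then $\spr(h^2M)\le1$, and the following holds.
\begin{itemize}
\item[(a)] If $\spr(h^2M)<1$, there is $\lambda>0$ such that $L+v$ is purely absolutely continuous on $(E-\lambda,E+\lambda)$ for all radially label symmetric $v$ with $[v]_{\log}<\lambda$.
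\item[(b)] If $\spr(h^2M)=1$, there are radially label symmetric $v$ with arbitrarily small $\sup|v|$ and $E\notin\sigma(L+v)$.
\item[(c)] If $M^{\top}M$ is irreducible, $\T$ is not regular and $E\ne0$, then $\spr(h^2M)<1$.
\end{itemize}
\end{thm}

Condition (M1) implies that $M^\top M$ is irreducible. By compactness, the theorem of \cite{KLW} thus holds on every compact $I\subset\Sigma^*$ with $[v]_{\log}$ in place of $\sup|v|$. For general $M$ we have no combinatorial description of the energies in case (b).

\begin{ex}
(1.) The Fibonacci matrix $M=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ violates (M1) but is covered by (c).

(2.) If the vectors $v_n$ are independent and identically distributed with $\mathbb E\log(1+\|v_0\|)<\infty$, then almost surely $[\lambda v]_{\log}=\mathbb E\log(1+\lambda\|v_0\|)$, which tends to zero with $\lambda$. So weak Gaussian or Cauchy radial disorder is admissible.

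(3.) Relabel each vertex by the word formed by its own label and those of its $p$ nearest ancestors, giving the root any admissible past. The new substitution matrix is irreducible, $h$ lifts to it, and the traces of the powers of $h^2M$ do not change. Hence (a) also holds, with $\lambda$ depending on $p$, for potentials which depend on $|x|$ and on this word.
\end{ex}

Finally, we consider potentials which vanish on average. In \cite{KLW} the equality in (a) below is proved for $v(x)\to0$.

\begin{thm}\label{t3}
Assume {\rm(M1)}, {\rm(M2)} and that $\T$ is not regular.
\begin{itemize}
\item[(a)] If $v$ is radially label symmetric and $[v]_{\log}=0$, then $\sigma_{\rm ac}(L+v)=\sigma_{\rm ac}(L)$, and $L+v$ is purely absolutely continuous on $\Sigma^*$.
\item[(b)] If $\phi:[0,\infty)\to[0,\infty)$ satisfies $\phi(0)=0$ and $\phi(t)=o(\log t)$ as $t\to\infty$, there is a radial $v$ with $\frac1n\sum_{i<n}\phi(\|v_i\|)\to0$ and $\sigma_{\rm ac}(L+v)=\emptyset$.
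\end{itemize}
\end{thm}

\section{The Green function}\label{s:green}

\subsection{Recursion formulas}
For $z\in\h$ let $G_x(z)$ be the diagonal entry of $(L+v-z)^{-1}$ at $x$. Let $\Gamma_{n,j}(z)$ be the corresponding entry at the root of $\T(M,j)$ for the shifted potential $(v_{n+i})_{i\ge0}$. Then $\Gamma_x:=\Gamma_{|x|,a(x)}$ is the Green function of the forward tree of $x$, and $G_o=\Gamma_o$. The resolvent identity gives the standard formulas (see \cite[Section 3]{KLW})
\begin{equation}\label{e:rec}
-1/\Gamma_n=z-v_n+M\Gamma_{n+1},
\end{equation}
\begin{equation}\label{e:G}
\Im(-1/G_x)\ge\sum_{y\in S_x}\Im\Gamma_y,\qquad G_y=\Gamma_y+\Gamma_y^2G_x\quad(y\in S_x).
\end{equation}

\begin{lemma}\label{l:ac}
{\rm(1.)} For fixed $z\in\h$ and $C>0$, the vectors $\Gamma_n(z)$ with $\|v_n\|\le C$ lie in a compact subset of $\h^\A$.

{\rm(2.)} If for each $n$ the set $\{\Gamma_n(z)\mid z\in\h,\ |z-E|<\lambda\}$ is relatively compact in $\h^\A$, then $L+v$ is purely absolutely continuous on $(E-\lambda,E+\lambda)$.
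\end{lemma}

\begin{proof}
(1.) With $\eta=\Im z$ we have $|\Gamma_{n,j}|\le1/\eta$. By \eqref{e:rec}, also $|\Gamma_{n,j}|^{-1}\le|z|+C+\|M\|/\eta$ and $\Im\Gamma_{n,j}\ge\eta|\Gamma_{n,j}|^2$.

(2.) By \eqref{e:G}, each $G_x$ is bounded on the half disc, so there is no singular spectrum in the interval. Since $\Im G_o$ is bounded below, the spectral measure of the root has positive density there.
\end{proof}

\subsection{A criterion for gaps}

\begin{lemma}\label{l:gap}
Let $b_n\in(\R\setminus\{0\})^\A$ be $p$-periodic in $n$ with $\spr(b_0^2M\cdots b_{p-1}^2M)<1$. If $v_n=E+1/b_n+Mb_{n+1}$, then $E\notin\sigma(L+v)$.
\end{lemma}

\begin{proof}
Let $b$ be multiplication by $b_{|x|,a(x)}$. Define $(J\psi)(y)=\psi(x)$ for $y\in S_x$ and $(J\psi)(o)=0$. Then $L=J+J^*$, and $J^*bJ$ is multiplication by $(Mb_{|x|+1})_{a(x)}$. Hence
\[
L+v-E=(1+bJ)^*\,b^{-1}(1+bJ).
\]
Moreover, $\|(bJ)^i\|^2\le\sup_n\|Mb_{n+1}^2\cdots Mb_{n+i}^2\|$ decays exponentially in $i$. So $1+bJ$ is invertible.
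\end{proof}

\section{Fixed points}\label{s:fixed}

\subsection{Adapted coordinates}
Let $h\in\h^\A$ solve \eqref{e:fix}. We define
\[
\theta_j=\arg h_j\in(0,\pi),\qquad m=M\Im h,\qquad m_*=\min\{1,\min_jm_j\},
\]
\[
P_{j,k}=M_{j,k}\Im h_k/m_j,\qquad Q=e^{2i\theta}P .
\]
The matrix $P$ is stochastic and irreducible; let $\xi$ be its stationary probability vector. The imaginary and real parts of \eqref{e:fix} read
\begin{equation}\label{e:imre}
m=\Im h/|h|^2=\sin\theta/|h|,\qquad (1+P)\cot\theta=-E/m .
\end{equation}
Conjugation by $\Im h$ therefore turns $|h|^2M$ into $P$ and $h^2M$ into $Q$. In particular, $\spr(h^2M)=\spr Q\le1$. We will also use repeatedly that \emph{if a constant vector solves \eqref{e:fix}, then $\T$ is regular.}

Write $\Gamma_n=\Re h+(\Im h)w_n$ with $w_n\in\h^\A$, and put $u_n=(z-E-v_n)/m$. By \eqref{e:fix} and \eqref{e:imre}, the right side of \eqref{e:rec} equals $\big(-\cos\theta+(Pw_{n+1}+u_n)\sin\theta\big)/|h|$. Thus \eqref{e:rec} is equivalent to
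\begin{equation}\label{e:w}
w_n=R_\theta(Pw_{n+1}+u_n),\qquad R_\theta(w)=\frac{w\cos\theta+\sin\theta}{\cos\theta-w\sin\theta},
\end{equation}
where $R_{\theta_j}$ acts on the $j$-th component. Note that $\Im u_n\ge0$ and
\begin{equation}\label{e:rot}
R_\theta(-\cot\alpha)=-\cot(\alpha+\theta).
\end{equation}
So one step consists of an average, a translation, and a rotation about $i$ whose angle depends on the label.

\subsection{Unstable energies}
Call $E$ \emph{unstable} if there are potentials with arbitrarily small $\sup|v|$ and $E\notin\sigma(L+v)$.

\begin{lemma}\label{l:rigid}
Let $h\in\h^\A$ solve \eqref{e:fix} with $\spr(h^2M)=1$. Then there are real numbers $\vartheta,\gamma_j$ with
\begin{equation}\label{e:rigid}
\theta_j+\gamma_k\equiv\vartheta+\gamma_j\pmod\pi\qquad\text{whenever }M_{j,k}>0 .
\end{equation}
If moreover $M^\top M$ is irreducible and $E\neq0$, then $\T$ is regular.
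\end{lemma}

\begin{proof}
The first claim is the equality case of Wielandt's theorem. Indeed, let $Q\beta=e^{2i\vartheta}\beta$ with $\beta\ne0$. Then $|\beta|\le P|\beta|$, so $|\beta|$ is constant, say $\beta=e^{2i\gamma}$. Equality in the triangle inequality gives \eqref{e:rigid}.

By \eqref{e:rigid}, $\gamma_k\equiv\gamma_l$ if $(M^\top M)_{k,l}>0$. If $M^\top M$ is irreducible, then $\gamma$ is constant modulo $\pi$, and hence $\theta$ is constant. For $E\ne0$, \eqref{e:imre} then shows that $m$ and $|h|$ are constant. So $h$ is constant.
\end{proof}

\begin{lemma}\label{l:unstable}
The energy $E$ is unstable in each of the following cases:
\begin{itemize}
\item[(1.)] $E=0$;
\item[(2.)] \eqref{e:fix} has a solution $h\in(\R\setminus\{0\})^\A$ with $\spr(h^2M)=1$;
\item[(3.)] \eqref{e:fix} has a solution $h\in\h^\A$ with $\spr(h^2M)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s>0$ be small. In case (1.), $v(x)=s(-1)^{|x|}$ gives $(L+v)^2=L^2+s^2$. In case (2.), apply Lemma~\ref{l:gap} with $b_n=(1-s)h$, for which $v=O(s)$.

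In case (3.), put $g(\ph)=\Re h-(\Im h)\cot(\ph+\gamma)$, so that $g'>0$. By \eqref{e:w}, \eqref{e:rot} and \eqref{e:rigid},
\[
-1/g(\ph)=E+Mg(\ph-\vartheta),\qquad\text{hence}\qquad g'(\ph)=g(\ph)^2Mg'(\ph-\vartheta).
\]
Fix a real $\ph$ such that all vectors $g(\ph-n\vartheta)$, $n\in\Z$, are finite. Their entries are then non-zero. Choose $p\ge2$ with $p\vartheta$ so close to $\pi\Z$ that
\[
\|g(\ph-p\vartheta)-g(\ph)\|\le s,\qquad (1-s)g'(\ph)\le g'(\ph-p\vartheta).
\]
Let $b_0=(1-s)g(\ph)$ and $b_n=g(\ph-n\vartheta)$ for $0<n<p$, extended periodically. The matrix $b_0^2M\cdots b_{p-1}^2M$ maps the positive vector $g'(\ph-p\vartheta)$ to $(1-s)^2g'(\ph)\le(1-s)g'(\ph-p\vartheta)$. So Lemma~\ref{l:gap} applies. Within one period the potential vanishes except for
\[
v_0=1/b_0-1/g(\ph),\qquad v_{p-1}=M\big(b_0-g(\ph-p\vartheta)\big).
\]
Both are $O(s)$ with constants independent of $p$.
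\end{proof}

\subsection{Fixed points near the boundary of $\Sigma^*$}
In this subsection we assume (M1), (M2) and that $\T$ is not regular. The first lemma is essentially contained in \cite[Section 5.1]{KLW}.

\begin{lemma}\label{l:bounds}
There is $c>0$ such that all solutions $(E,h)\in\R\times\h^\A$ of \eqref{e:fix} satisfy
\[
|E|\le1/c,\quad c\le|h_j|\le1,\quad \Im h_j\ge c\Im h_k,\quad \xi_j\ge c\qquad(j,k\in\A),
\]
and $P_{j,k}\ge c$ whenever $M_{j,k}>0$. A limit $(E_0,h^0)$ of such solutions solves \eqref{e:fix}, and either $h^0\in\h^\A$, or $h^0\in(\R\setminus\{0\})^\A$ and $\spr((h^0)^2M)=1$. The set $\Sigma^*$ is open.
\end{lemma}

\begin{proof}
From $\Im h=|h|^2M\Im h$ and (M1) we get $|h_j|\le1$. From $\spr(|h|^2M)=1$ we get $\|M\|\,\|h\|^2\ge1$. Now \eqref{e:fix} bounds $|E|$ from above and $|h_j|$ from below. Hence $\Im h_j\ge c\Im h_k$ if $M_{j,k}>0$, and then for all $j,k$ by irreducibility. The bounds on $P$ and on $\xi=\xi P^{n(M)}$ follow, and so does the statement on limits. For $E\in\Sigma^*$ the matrix $1-h^2M$ is invertible by Lemma~\ref{l:rigid}. So $\Sigma^*$ is open by the implicit function theorem.
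\end{proof}

\begin{lemma}\label{l:asym}
Let $(E_\nu,h^\nu)\in\Sigma^*\times\h^\A$ solve \eqref{e:fix}, and suppose $E_\nu\to E_0\notin\Sigma^*$. Along a subsequence, $P^\nu\to P^0$ and $\xi^\nu\to\xi^0$, and there are positive numbers $\rho_\nu\to0$, an angle $\omega\in\{0,\pi/2\}$ and a non-constant $t\in\R^\A$ such that
\begin{equation}\label{e:phase}
\theta^\nu\equiv\omega+\rho_\nu(t+o(1))\pmod\pi
\end{equation}
and
\begin{equation}\label{e:dist}
|E_\nu-E_0|\le C\rho_\nu m_*^\nu\ \text{ if }\xi^0\cdot t\ne0,\qquad
|E_\nu-E_0|\le C\rho_\nu^2m_*^\nu\ \text{ if }\xi^0\cdot t=0 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:bounds} we may assume that $h^\nu\to h^0$ and $P^\nu\to P^0$, where $P^0$ has the same support as $M$. So $P^0$ is primitive, $1+P^0$ is invertible, and $\xi^\nu$ converges to the stationary vector $\xi^0$ of $P^0$.

\emph{Case 1: $h^0\in\h^\A$.} Then $E_0=0$, and we may assume that $E_\nu=\pm\rho_\nu$ with a fixed sign. By \eqref{e:imre}, $\cot\theta^\nu=-E_\nu(1+P^\nu)^{-1}(1/m^\nu)$. This gives \eqref{e:phase} with $\omega=\pi/2$ and $t=\pm(1+P^0)^{-1}(1/m^0)$. If $t$ were constant, then $h^0=i/m^0$ would be constant, which is excluded. Further, $2\xi^0\cdot t=\pm\xi^0\cdot(1/m^0)\ne0$ and $m_*^\nu$ is bounded below. So \eqref{e:dist} holds.

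\emph{Case 2: $h^0$ is real.} Let $f,f^*>0$ be right and left eigenvectors of $K=(h^0)^2M$ for the simple eigenvalue $1$, with $f^*\cdot f=1$. Consider the system
\[
-1/g=z+Mg,\qquad f^*\cdot(g-h^0)=\Theta
\]
for the unknowns $(z,g)$. Its linearization at $(E_0,h^0)$ is $(1-K)\dot g=\dot z(h^0)^2$, $f^*\cdot\dot g=\dot\Theta$, with the unique solution $\dot z=0$, $\dot g=\dot\Theta f$. So all solutions near $(E_0,h^0)$ are given by analytic functions
\[
z(\Theta)=E_0+O(\Theta^2),\qquad g(\Theta)=h^0+\Theta f+O(\Theta^2)
\]
with real Taylor coefficients. Subtract the equations for $g$ and $h^0$ and pair the result with $f^*(h^0)^2$. This gives
\begin{equation}\label{e:second}
(z-E_0)\,f^*\cdot(h^0)^2=-f^*\cdot\frac{(g-h^0)^2}{g}=-\mu\Theta^2+O(\Theta^3),\qquad \mu=f^*\cdot\frac{f^2}{h^0}.
\end{equation}

Let $\Theta_\nu$ be the parameter of $(E_\nu,h^\nu)$ and let $\rho_\nu=\Im\Theta_\nu=f^*\cdot\Im h^\nu>0$. We claim that $|\Theta_\nu|\le C\rho_\nu$. Since $E_\nu\ne E_0$, we have $z'(\Theta)=\beta\Theta^q(1+O(\Theta))$ with $\beta\in\R\setminus\{0\}$ and $q\ge1$. Suppose $\rho_\nu/|\Theta_\nu|\to0$ along a subsequence. Integrating $z'$ from $\Re\Theta_\nu$ to $\Theta_\nu$ then gives $\Im z(\Theta_\nu)=\rho_\nu\beta(\Re\Theta_\nu)^q(1+o(1))\neq0$. This is impossible, as $E_\nu$ is real.

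Consequently $\Im h^\nu=\rho_\nu f+O(\rho_\nu^2)$, so $m_*^\nu$ is comparable to $\rho_\nu$, and \eqref{e:phase} holds with $\omega=0$ and $t=f/h^0$. Moreover, $P^0_{j,k}=K_{j,k}f_k/f_j$ and $\xi^0=f^*f$, so that $\xi^0\cdot t=\mu$. Now \eqref{e:dist} follows from \eqref{e:second}. Finally, if $t$ were constant, then $Kh^0=h^0$, that is, $Mh^0=1/h^0$. By \eqref{e:fix} we would get $-2/h^0=E_0$, so $h^0$ would be constant.
\end{proof}

\section{Recursion maps}\label{s:maps}

\subsection{A family of convex functions}
For $w\in\h$ and $\ph\in\R$ let $\jb w=(1+|w|^2)^{1/2}$ and
\[
B_\ph(w)=\frac{|w\cos\ph+\sin\ph|^2}{\Im w},\qquad X(w)=\frac{\jb w^2}{2\Im w},\qquad Z(w)=\frac{|w|^2-1-2i\Re w}{2\Im w}.
\]
Then $B_\ph=X+\Re(e^{2i\ph}Z)$ and $X^2-|Z|^2=1$. Hence $F:=\max_\ph B_\ph$ satisfies
\begin{equation}\label{e:XZ}
X=\tfrac12(F+1/F),\qquad |Z|=\tfrac12(F-1/F).
\end{equation}
The function $\log F$ is the hyperbolic distance from $i$. The sublevel sets of $F$ and $X$ are compact.

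\begin{lemma}\label{l:convex}
The functions $B_\ph$, $X$, $F$ are convex on $\h$. One has $B_\ph\circ R_\theta=B_{\ph+\theta}$, and $X$, $F$ are invariant under $R_\theta$. If $\Im u\ge0$, then
\[
B_\ph(w+u)\le B_\ph(w)+\big((1+|u|)^2-1\big)F(w),\qquad X(w+u)\le(1+|u|)^2X(w).
\]
\end{lemma}

\begin{proof}
The square of the norm of an affine function, divided by a positive linear function, is convex. The formula for $B_\ph\circ R_\theta$ follows from $\Im R_\theta(w)=\Im w/|\cos\theta-w\sin\theta|^2$. Further, $2X=B_\ph+B_{\ph+\pi/2}$ for every $\ph$. Since $1/\Im w=B_{\pi/2}(w)\le F(w)$, we have $B_\ph(w+u)^{1/2}\le B_\ph(w)^{1/2}+|u|F(w)^{1/2}$. Finally, $\jb{w+u}\le(1+|u|)\jb w$.
\end{proof}

In particular, for a solution of \eqref{e:w} the numbers $F_n=\max_jF(w_{n,j})$ satisfy
\begin{equation}\label{e:one}
F_n\le(1+\|u_n\|)^2F_{n+1}.
\end{equation}

\subsection{Global contraction}

\begin{prop}\label{p:global}
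Let $h\in\h^\A$ solve \eqref{e:fix}, and suppose $\delta:=1-\|Q^N\|>0$ for some $N\in\N$. Put $\lambda=\delta m_*/(16N)$. If $[v]_{\log}<\lambda$, then $L+v$ is purely absolutely continuous on $(E-\lambda,E+\lambda)$.
\end{prop}

\begin{proof}
By \eqref{e:w} and Lemma~\ref{l:convex},
\[
B_\ph(w_{n,j})\le\sum_kP_{j,k}B_{\ph+\theta_j}(w_{n+1,k})+\big((1+\|u_n\|)^2-1\big)F_{n+1}.
\]
We iterate this $N$ times. By \eqref{e:one}, the error terms telescope to at most $(\Pi_n-1)F_{n+N}$, where $\Pi_n=\prod_{i=n}^{n+N-1}(1+\|u_i\|)^2$. The main term is
\[
\sum_k(P^N)_{j,k}X(w_{n+N,k})+\Re\Big(e^{2i\ph}\sum_k(Q^N)_{j,k}Z(w_{n+N,k})\Big).
\]
Taking the maximum over $\ph$ and $j$ and using \eqref{e:XZ}, we obtain
\[
F_n\le\Pi_nF_{n+N}-\tfrac\delta2\big(F_{n+N}-1/F_{n+N}\big).
\]
Distinguishing whether or not $F_{n+N}\ge2$ gives
\begin{equation}\label{e:block}
F_n\le\Pi_n\max\{2,\ e^{-\delta/4}F_{n+N}\}.
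\end{equation}

Now let $z\in\h$ with $|z-E|<\lambda$. Since $m_*\le1$, concavity of the logarithm yields
\[
2\log(1+\|u_i\|)\le k_i:=2\big(\log(1+\|v_i\|)+\lambda\big)/m_*.
\]
The Ces\`aro means of $(k_i)$ have upper limit less than $4\lambda/m_*=\delta/(4N)$. So for fixed $n$ the numbers
\[
K_p=\sum_{i=n}^{n+pN-1}k_i-p\delta/4
\]
tend to $-\infty$ as $p\to\infty$. They do not depend on $z$. Iterating \eqref{e:block} gives, for every $p$,
\[
\log F_n\le\max\Big\{1+\sup_{q\ge1}K_q,\ K_p+\log F_{n+pN}\Big\}.
\]
As $[v]_{\log}<\infty$, the sequence $\|v_{n+pN}\|$ is bounded along some subsequence of $p$. For fixed $z$, so is $F_{n+pN}$, by Lemma~\ref{l:ac}\,(1.). Hence $\log F_n\le1+\sup_qK_q$ for all $z$ under consideration, and Lemma~\ref{l:ac}\,(2.) applies.
\end{proof}

\subsection{Contraction near the boundary of $\Sigma^*$}\label{s:fast}
In this subsection we assume (M1) and (M2). In the situation of Lemma~\ref{l:asym}, Proposition~\ref{p:global} will be seen to allow potentials of size $\rho^2m_*$. If $\xi^0\cdot t\ne0$, we need to gain a factor $1/\rho$. The idea is that an orbit far from $i$ rotates at a speed of order $\rho$. It must therefore pass the point $\infty$ within a time of order $1/\rho$, and there the averaging contracts by a fixed factor.

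For $w\in\h^\A$ define
\[
\Lambda(w)=\sum_j\xi_jX(w_j)^2,\qquad \ell(w)=1-\Lambda(Pw)/\Lambda(w).
\]
By convexity and $\xi P=\xi$, we have $\ell(w)\ge0$.

\begin{lemma}\label{l:strict}
There are $\ell_0,C>0$, depending only on $M$, such that $\ell(w)\le\ell_0$ implies
\[
X(w_k)^2\ge\Lambda(w)/2,\qquad |w_k-w_l|\le C\sqrt{\ell(w)}\,\jb{w_l}\qquad(k,l\in\A).
\]
\end{lemma}

\begin{proof}
Write $s=Pw$, $X_k=X(w_k)$ and $\Delta_j=\sum_kP_{j,k}X_k^2-X(s_j)^2$. By convexity of $X$, the number $\Delta_j$ is at least the variance of $X_k$ with respect to the weights $P_{j,k}$. Since $\xi\cdot\Delta=\ell\Lambda$, Lemma~\ref{l:bounds} gives $\Delta_j\le C\ell\Lambda$. With (M1) we get $|X_j-X_k|^2\le C\ell\Lambda$ if $M_{j,k}>0$, and then for all $j,k$. For small $\ell$, therefore, all $X_k^2$ and all $X(s_j)^2$ are at least $\Lambda/2$.

Fix $j$, and put $b_k=(1,w_k)/\jb{s_j}\in\R^3$ and $\tau_k=\Im w_k/\Im s_j$. With respect to the weights $P_{j,k}$, the mean of $\tau_k$ is $1$ and the mean of $b_k$ is a unit vector $\bar b$. The inequality of arithmetic and geometric means gives
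\[
X_k^2/X(s_j)^2=|b_k|^4/\tau_k^2\ge3|b_k|^{4/3}-2\tau_k .
\]
The function $|b|^{4/3}$ is convex and has a positive definite Hessian at $\bar b$. Hence
\[
|b|^{4/3}\ge1+\tfrac43\,\bar b\cdot(b-\bar b)+c\min\{1,|b-\bar b|^2\}
\]
with an absolute constant $c>0$. Averaging over $k$, we find
\[
3c\sum_kP_{j,k}\min\{1,|w_k-s_j|^2/\jb{s_j}^2\}\le\Delta_j/X(s_j)^2\le C\ell .
\]
So for small $\ell$ we have $|w_k-s_j|\le C\sqrt\ell\,\jb{s_j}$ whenever $M_{j,k}>0$, in particular for $k=j$. The claim follows along paths of bounded length in $\A$.
\end{proof}

In the next proposition the steps of \eqref{e:w} are numbered in the order in which they are performed. We suppress the index $\nu$ in $P$, $\xi$, $\theta$, $\rho$ and $\Lambda$.

\begin{prop}\label{p:fast}
In the situation of Lemma~\ref{l:asym}, suppose $\mu:=\xi^0\cdot t\ne0$. There is $\eps\in(0,1)$ such that for all large $\nu$ the following holds with $N=2\lceil2\pi/(\rho|\mu|)\rceil$. If $w_0\in\h^\A$ and
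\[
w_{r+1}=R_\theta(Pw_r+u_r),\qquad \Im u_r\ge0,\quad\|u_r\|\le\eps\rho\qquad(0\le r<N),
\]
then $\Lambda(w_N)\le\max\{\rho^{-4},(1-\eps)\Lambda(w_0)\}$.
\end{prop}

\begin{proof}
We choose a small $\eps_0>0$, then a much smaller $\eps$, and then take $\nu$ large. The constants $C$ depend on none of these. Let $\ell_r=\ell(w_r)$. By Lemma~\ref{l:convex},
\[
\Lambda(w_{r+1})\le(1+\eps\rho)^4(1-\ell_r)\Lambda(w_r).
\]
Since $N\rho\le C$, the claim holds if $\sum_{r<N}\ell_r\ge\eps_0$. We therefore assume
\[
\sum_{r<N}\ell_r<\eps_0,\qquad\Lambda(w_N)>\rho^{-4},
\]
and derive a contradiction. Under these assumptions $\Lambda(w_r)\ge\rho^{-4}/2$ for all $r$. By Lemma~\ref{l:strict}, $X(w_{r,k})\ge\rho^{-2}/2$ for all $r<N$ and all $k$.

\emph{Step 1: Angles.} Write $w=-\cot\alpha$. Then
\[
X(w)=\coth(2\Im\alpha),\qquad \frac{d\alpha}{dw}=\sin^2\alpha=\frac1{1+w^2},\qquad |1+w^2|=\jb w^2\sqrt{1-X(w)^{-2}} .
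\]
Fix a label, called $1$, and let $r<N$. On the disc of radius $\jb{w_{r,1}}/10$ about $w_{r,1}$, the function $\alpha(w)$ has an analytic branch with
\[
|\alpha'(w)/\alpha'(w_{r,1})-1|\le1/2,\qquad|\alpha''(w)|\le C\jb{w_{r,1}}^{-3}.
\]
By Lemma~\ref{l:strict}, this disc contains all components of $w_r$, $Pw_r$ and $Pw_r+u_r$. Let $\alpha_r=(\alpha(w_{r,k}))_k$, so that $\Im\alpha_r=O(\rho^2)$. Put
\[
\sigma_r=\osc\alpha_r:=\max_{k,l}|\alpha_{r,k}-\alpha_{r,l}|,\qquad s_r=|\sin\alpha_{r,1}|.
\]
Then $s_r$ is comparable to $1/\jb{w_{r,1}}$, and $\sigma_r$ is comparable to $\osc w_r/\jb{w_{r,1}}^2$. Lemma~\ref{l:strict} gives
\begin{equation}\label{e:spread}
\sigma_r\le C\sqrt{\ell_r}\,s_r .
\end{equation}
By Taylor's formula, $\alpha(Pw_r)-P\alpha_r=O\big((\osc w_r)^2/\jb{w_{r,1}}^3\big)=O(\sqrt{\ell_r}\,\sigma_r)$. Adding $u_r$ changes the angles by $O(\eps\rho)$. So \eqref{e:rot} and \eqref{e:phase} yield, for $r\le N-2$,
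\begin{equation}\label{e:angle}
\alpha_{r+1}=P\alpha_r+\omega+\rho t+e_r,\qquad\|e_r\|\le C(\sqrt{\ell_r}\,\sigma_r+\eps\rho).
\end{equation}
At first this holds modulo $\pi$ in each component. But both sides have small oscillation, so it holds exactly if the branches are chosen successively. In particular,
\begin{equation}\label{e:grow}
\sigma_{r+1}\le C(\sigma_r+\rho).
\end{equation}

\emph{Step 2: The orbit passes $\infty$.} Let $a_r=\Re(\xi\cdot\alpha_r)-r\omega$. By \eqref{e:spread} and \eqref{e:angle},
\[
a_{r+1}-a_r=\rho\,\xi\cdot t+O(\ell_r+\eps\rho).
\]
Hence $|a_{N-2}-a_0|\ge4\pi-o(1)-C(\eps_0+\eps)>\pi$. So there is an even $r\le N-4$ such that a multiple of $\pi$ lies between $a_r$ and $a_{r+2}$. By \eqref{e:angle} and \eqref{e:grow}, $|a_{r+2}-a_r|\le C(\sigma_r+\rho)$. Since $r\omega$ and $(r+2)\omega$ belong to $\pi\Z$, it follows that
\[
s_r+s_{r+2}\le C(\sigma_r+\rho).
\]
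As $\sigma_r\le C\sqrt{\eps_0}\,s_r$, we conclude that $s_r+s_{r+2}\le C\rho$.

\emph{Step 3: The contradiction.} Now \eqref{e:spread} gives $\sigma_r+\sigma_{r+2}\le C\sqrt{\eps_0}\,\rho$, and \eqref{e:grow} gives $\sigma_{r+1}\le C\rho$. Thus $\|e_r\|+\|e_{r+1}\|\le C(\sqrt{\eps_0}+\eps)\rho$. Two applications of \eqref{e:angle} show that
\[
\alpha_{r+2}=P^2\alpha_r+2\omega+\rho(1+P)t+Pe_r+e_{r+1}.
\]
Therefore $\osc((1+P)t)\le C(\sqrt{\eps_0}+\eps)$. But $1+P^0$ is invertible and maps the constant vectors onto themselves, while $t$ is not constant. So $\osc((1+P^0)t)>0$, which is a contradiction for small $\eps_0,\eps$ and large $\nu$.
\end{proof}

\section{Proof of the theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t2}]
We saw after \eqref{e:imre} that $\spr(h^2M)=\spr Q\le1$. If $\spr Q<1$, then $\|Q^N\|<1$ for some $N$, so (a) follows from Proposition~\ref{p:global}. Part (b) is Lemma~\ref{l:unstable}\,(3.), and (c) follows from Lemma~\ref{l:rigid}.
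\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
(a) For $E\in\Sigma^*$ let $\lambda(E)$ be the supremum of all $\lambda\ge0$ with the following property: for every root label and every $v$ with $[v]_\infty<\lambda$, the operator $L+v$ is purely absolutely continuous on a neighborhood of $E$. We have to show that $\lambda(E)/\kappa(E)$ is bounded below on $\Sigma^*$. It suffices to show that every sequence $E_\nu\in\Sigma^*$ has a subsequence along which this is so. Choose solutions $h^\nu\in\h^\A$ of \eqref{e:fix}. By Lemma~\ref{l:bounds}, we may assume $(E_\nu,h^\nu)\to(E_0,h^0)$.

Suppose first that $E_0\in\Sigma^*$. By Theorem~\ref{t2}\,(a) and (c), $E_0$ is not unstable. So $h^0\in\h^\A$ by Lemmas~\ref{l:bounds} and~\ref{l:unstable}\,(2.), and $\|(Q^0)^N\|<1$ for some $N$. By continuity, Proposition~\ref{p:global} bounds $\lambda(E_\nu)$ from below for large $\nu$. This suffices, since $\kappa$ is bounded.

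Now suppose $E_0\notin\Sigma^*$. Then $\kappa(E_\nu)\le|E_\nu-E_0|$, and we pass to the subsequence of Lemma~\ref{l:asym}. In the two cases below, $\nu$ is large and $c>0$ does not depend on $\nu$.

\emph{Case 1: $\xi^0\cdot t=0$.} Since $t$ is not constant, there are labels $k,l$ with $M_{k,l}>0$ and $t_k\ne t_l$. Let $N=n(M)+2$. From any label $j$ there is a path of length $n(M)$ to $k$. By (M1) it can be continued as $k\to k\to l$ and as $k\to l\to l$. These two paths contribute to $(Q^N)_{j,l}$ terms whose moduli are bounded below and whose arguments differ by $2(\theta_k-\theta_l)$. The moduli of the contributions of all paths from $j$ add up to one. By \eqref{e:phase}, it follows that
\[
1-\|Q^N\|\ge c\sin^2(\theta_k-\theta_l)\ge c\rho^2 .
\]
Proposition~\ref{p:global} and \eqref{e:dist} give $\lambda(E_\nu)\ge c\rho^2m_*\ge c\,\kappa(E_\nu)$.

\emph{Case 2: $\xi^0\cdot t\ne0$.} Take $\eps$ and $N$ from Proposition~\ref{p:fast}. Let $[v]_\infty<\eps\rho m_*/2$, and let $z\in\h$ with $|z-E_\nu|<\eps\rho m_*/2$. There is $n_0$, independent of $z$, with $\|u_n\|\le\eps\rho$ for $n\ge n_0$. For these $n$, the solution of \eqref{e:w} satisfies
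\[
\Lambda(w_n)\le\max\{\rho^{-4},(1-\eps)\Lambda(w_{n+N})\}.
\]
For fixed $z$ the supremum of $\Lambda(w_n)$ over $n\ge n_0$ is finite by Lemma~\ref{l:ac}\,(1.). So it is at most $\rho^{-4}$. By \eqref{e:one}, the $F_n$ with $n<n_0$ are also bounded uniformly in $z$. Lemma~\ref{l:ac}\,(2.) and \eqref{e:dist} give $\lambda(E_\nu)\ge\eps\rho m_*/2\ge c\,\kappa(E_\nu)$.

(b) If $E\notin\sigma(L)=\clos\Sigma^*$, take $v=0$. Otherwise there is a boundary point $E_0$ of $\Sigma^*$ with $|E-E_0|=\kappa(E)$. As $\Sigma^*$ is open, $E_0\notin\Sigma^*$. By Lemma~\ref{l:bounds}, case (1.) or (2.) of Lemma~\ref{l:unstable} applies to $E_0$. Choose $v$ with $\sup|v|<\lambda-\kappa(E)$ and $E_0\notin\sigma(L+v)$. Then $v+E-E_0$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
(a) By Theorem~\ref{t2}, $L+v$ is purely absolutely continuous on $\Sigma^*$, whose closure is $\sigma(L)=\sigma_{\rm ac}(L)$. It remains to exclude absolutely continuous spectrum in a compact interval $I\subset\R\setminus\sigma(L)$. We use a Lyapunov exponent argument in the spirit of \cite{ASW}.

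The vector $\Gamma^0$ of Green functions for $v=0$ is analytic near $I$. On $I$ it is real with non-zero entries. Its derivative $f$ is positive, and \eqref{e:rec} gives $(\Gamma^0)^2Mf=f-(\Gamma^0)^2\le sf$ on $I$ with a constant $s<1$. For almost every $E\in I$ all boundary values $\Gamma_n=\Gamma_n(E+i0)$ are finite and satisfy $\Im\Gamma_n=|\Gamma_n|^2M\Im\Gamma_{n+1}$. Put
\[
Y_n=\max_j\Im\Gamma_{n,j}/f_j,\qquad D_n=\sum_j|\Gamma_{n,j}-\Gamma^0_j|^{1/2}.
\]
Then $Y_n\le s\|\Gamma_n/\Gamma^0\|^2Y_{n+1}\le se^{CD_n}Y_{n+1}$ and $Y_n\le e^{CD_n}$. Hence
\begin{equation}\label{e:Y}
Y_q\le s^{n-q}\exp\Big(C\sum_{i=q}^nD_i\Big)\qquad(n>q).
\end{equation}

Kolmogorov's inequality says that the Borel transform $g$ of a finite positive measure of mass $\tau$ satisfies $\int_I|g(E+i0)|^{1/2}dE\le C_I\tau^{1/2}$. So $\int_ID_n$ is bounded in $n$. Since $[v]_{\log}=0$, there is a set of integers $n$ of density one along which $v_{n+i}\to0$ for each $i$. Along this set, strong resolvent convergence shows that the measure representing $\Gamma_{n,j}$ converges weakly to the one representing $\Gamma_j^0$. Let $I'$ be a compact neighborhood of $I$ disjoint from $\sigma(L)$. The mass of the part of this measure in $I'$ tends to zero, and the Borel transform of the rest converges to $\Gamma^0_j$ uniformly on $I$. By Kolmogorov's inequality again, $\int_ID_n\to0$ along our set.

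Consequently $\frac1n\sum_{i\le n}\int_ID_i\to0$. By Fatou's lemma and \eqref{e:Y}, all $Y_q$ vanish almost everywhere on $I$. By the second formula in \eqref{e:G}, so do all $\Im G_x(E+i0)$.

(b) We use the decoupling argument of Simon and Spencer \cite{SS}. Let $v$ be equal to $(2\|M\|)^n$ on the spheres whose radius $n$ is a power of two, and zero elsewhere. Then $\sum_{i<n}\phi(\|v_i\|)=o(n)$. Let $\chi$ be the projection onto these spheres. The $n$-th sphere has at most $\|M\|^n$ vertices, so $\chi(v-i)^{-1}$ is trace class.

Let $H=L+v$, and let $H'=H-W$ be obtained by deleting all edges which meet these spheres. Then $H'$ is a direct sum of finite matrices. The operator $\chi(H-i)^{-1}=\chi(v-i)^{-1}(1-L(H-i)^{-1})$ is trace class, and so is $(H'-i)^{-1}\chi=(v-i)^{-1}\chi$. Since $W=\chi W+(1-\chi)W\chi$, the difference
\[
(H'-i)^{-1}-(H-i)^{-1}=(H'-i)^{-1}W(H-i)^{-1}
\]
is trace class. By the Kuroda--Birman theorem \cite[Theorem XI.9]{RS}, $\sigma_{\rm ac}(H)=\sigma_{\rm ac}(H')=\emptyset$.
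\end{proof}

\begin{thebibliography}{KLW3}

\bibitem[AEK]{AEK} O.~Ajanki, L.~Erd\H os, T.~Kr\"uger, \emph{Singularities of solutions to quadratic vector equations on the complex upper half-plane}, Comm. Pure Appl. Math. 70 (2017), 1672--1705.

\bibitem[AISW]{AISW} N.~Anantharaman, M.~Ingremeau, M.~Sabri, B.~Winn, \emph{Absolutely continuous spectrum for quantum trees}, arXiv:2003.12765.

\bibitem[AB]{AB} A.~Arras, C.~Bordenave, \emph{Existence of absolutely continuous spectrum for Galton--Watson random trees}, arXiv:2105.10177.

\bibitem[ASW]{ASW} M.~Aizenman, R.~Sims, S.~Warzel, \emph{Stability of the absolutely continuous spectrum of random Schr\"odinger operators on tree graphs}, Probab. Theory Related Fields 136 (2006), 363--394.

\bibitem[BF]{BF} J.~Breuer, R.~L.~Frank, \emph{Singular spectrum for radial trees}, arXiv:0806.0649.

\bibitem[FHS1]{FHS1} R.~Froese, D.~Hasler, W.~Spitzer, \emph{Transfer matrices, hyperbolic geometry and absolutely continuous spectrum for some discrete Schr\"odinger operators on graphs}, J. Funct. Anal. 230 (2006), 184--221.

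\bibitem[FHS2]{FHS2} R.~Froese, D.~Hasler, W.~Spitzer, \emph{Absolutely continuous spectrum for the Anderson model on a tree: a geometric proof of Klein's theorem}, Comm. Math. Phys. 269 (2007), 239--257.

\bibitem[Ke]{Ke} M.~Keller, \emph{On the spectral theory of operators on trees}, PhD thesis, Jena, 2010, arXiv:1101.2975.

\bibitem[KLW]{KLW} M.~Keller, D.~Lenz, S.~Warzel, \emph{On the spectral theory of trees with finite cone type}, Israel J. Math. 194 (2013), 107--135. Section numbers refer to arXiv:1001.3600.

\bibitem[KLW2]{KLW2} M.~Keller, D.~Lenz, S.~Warzel, \emph{Absolutely continuous spectrum for random operators on trees of finite cone type}, J. Anal. Math. 118 (2012), 363--396.

\bibitem[KLW3]{KLW3} M.~Keller, D.~Lenz, S.~Warzel, \emph{An invitation to trees of finite cone type: random and deterministic operators}, arXiv:1403.4426.

\bibitem[Kl]{Kl} A.~Klein, \emph{Extended states in the Anderson model on the Bethe lattice}, Adv. Math. 133 (1998), 163--184.

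\bibitem[RS]{RS} M.~Reed, B.~Simon, \emph{Methods of Modern Mathematical Physics III: Scattering Theory}, Academic Press, 1979.

\bibitem[SS]{SS} B.~Simon, T.~Spencer, \emph{Trace class perturbations and the absence of absolutely continuous spectra}, Comm. Math. Phys. 125 (1989), 113--125.

\end{thebibliography}

\end{document}
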